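\documentclass{amsart}
\usepackage{amssymb}

\title{Degrees in quantum products of Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\<{\langle}
\def\>{\rangle}
\def\QH{\mathrm{QH}}
\def\HH{\mathrm{H}}
\def\wnot{{w_\mathrm{o}}}
\def\OO{\mathcal{O}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\UU{\mathcal{U}}
\def\s{\sigma}
\def\g{\mathfrak{g}}
\def\p{\mathfrak{p}}
\def\Bun{\mathrm{Bun}}
\def\sgn{\operatorname{sgn}}
\def\dmin{d_\mathrm{min}}

\begin{document}

\begin{abstract}
We study the monomials $q^d$ that occur in a quantum product of any number of
Schubert classes on a flag variety $G/P$ of any Lie type. A monomial occurs if
and only if a certain vector bundle on the projective line, attached to a general
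$P$-bundle of degree $d$, is a sum of copies of $\OO$ and $\OO(-1)$. We deduce
that the set of degrees is closed under subtraction of dominant elements of the
coroot lattice, as long as one stays above a minimal degree. We classify the flag
varieties of Picard rank one on which the degrees always form an interval.

The degrees lie in an explicit polytope, defined by order ideals of roots, and
they fill it up to an error that does not depend on the product. For $G/B$ the
description becomes exact when the defining inequalities hold with a fixed
margin: in this range, every term $q^d\s_w$ allowed by the grading has a positive
coefficient.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The structure constants of the small {\it quantum cohomology ring\/} of $G/P$
count rational curves that meet general translates of Schubert varieties. No
combinatorial rule for these numbers is known in general. It is already difficult
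to say which monomials $q^d$ in the quantum parameters are present in a given
product. This question of Fulton and Woodward~\cite{FW} is our subject.

The smallest degree in a product of two classes is well understood. Fulton and
Woodward characterized the minimal degrees. Postnikov~\cite{P1} proved that, on
$G/B$, there is only one, and that it is the weight of a shortest path in the
{\it quantum Bruhat graph}. Uniqueness for $G/P$ is due to Buch, Chung, Li, and
Mihalcea~\cite{BCLM}. Much less is known about the other degrees. For the flag
manifold of type $A$, Postnikov~\cite{P1} described them by admissible paths, and
he asked for a description in all types. For Grassmannians he showed~\cite{P2}
that they form an interval. Buch, Chaput, Mihalcea, and Perrin~\cite{BCMP}
extended this to cominuscule spaces. They also observed that, for complete flags
in $\C^6$, the set of degrees may be non-convex and may have no largest element.

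In this article we treat every $G/P$ and any number of factors. We attach a vector
bundle $\T$ on $\PP^1$ to a principal $P$-bundle of degree $d$, and we show that
$q^d$ occurs exactly when the general $\T$ is a sum of copies of $\OO$ and
$\OO(-1)$ (Theorem~\ref{th:criterion}). For two classes on $G/B$, this answers the
question in every type by a shortest path condition together with a rank condition
on an explicit matrix.

Unlike maps to $G/P$, principal bundles can be modified at a single point. This
allows us to compare different degrees. If $q^d$ occurs and $\mu$ is a dominant
element of the coroot lattice, then $q^{d-\mu}$ occurs as well, provided that it is
divisible by some monomial that occurs (Theorem~\ref{th:dominant}). As a
consequence, we settle the interval problem for all maximal parabolic subgroups
(Theorem~\ref{th:interval}). The degrees form an interval in every product if and
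only if $G/P$ is the adjoint variety or the corresponding coefficient of the coroot
of the highest root equals~1. This includes the interval theorems of~\cite{P2, BCMP},
extends them to any number of factors, and adds all symplectic Grassmannians.

We then define the {\it degree polytope\/} of a product. It contains all degrees
that occur, and each of its points is within a bounded distance of such a degree
(Theorem~\ref{th:polytope}). On $G/B$ we prove that the Gromov-Witten invariants
are positive whenever the inequalities hold with a margin that depends only on the
root system (Theorem~\ref{th:stable}). In particular, the tangent bundle of $G/B$
is balanced on general rational curves of an explicit range of degrees.

Testing Schubert intersections on tangent spaces is an old idea. We follow its use by
Purbhoo~\cite{Pur} and, in quantum cohomology, by Belkale~\cite{Bel} and Belkale
and Kumar~\cite{BK}. The necessary inequalities in Section~\ref{sec:polytope} are
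quantum analogues of Purbhoo's. Our modification of bundles is related to the shift
operations of~\cite{Bel}. Lemma~\ref{le:GM} is a version of the argument of Grauert
and M\"ulich~\cite{GM}, which Lehmann and Riedl~\cite{LR} applied to restricted
tangent bundles of rational curves.

We do not obtain a rule in terms of admissible paths outside type $A$, nor a rule
for the Gromov-Witten invariants themselves. Our exact criterion for two factors
involves linear algebra, and the sufficiency results of Section~\ref{sec:polytope}
are informative mainly for long products.

\section{Quantum cohomology of $G/P$ and bundles on the line}
\label{sec:bundles}

In this section we fix notation and recall the enumerative meaning of the quantum
product. Then we introduce the bundle $\T$ and use it to characterize the degrees
that occur. We finish with an explicit form of the criterion for $G/B$.
\medskip

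Let $G$ be a simple simply connected complex group, with a maximal torus, a Borel
subgroup, and a parabolic subgroup $T\subset B\subset P$. Let $B^-$ be the opposite
Borel subgroup, $\Phi_+$ the set of positive roots, $\alpha_i$ the simple roots, and
$Q^\vee$ the coroot lattice. Let $R\subset\Phi_+$ consist of the positive roots that
are not roots of the Levi subgroup of $P$. Put $X=G/P$ and $N=\dim X=|R|$.

The group $\HH_2(X,\Z)$ of {\it degrees\/} is the quotient of $Q^\vee$ by the coroots
of the Levi subgroup. We denote the image of $\mu\in Q^\vee$ by $\bar\mu$. We write
$d\geq d'$ if $d-d'$ is a nonnegative combination of the $\bar\alpha_i^\vee$. Degrees
can be paired with characters of $P$. In particular,
$c_1(d)=\<\sum_{\alpha\in R}\alpha,d\>$ is the anticanonical degree.

The tangent bundle $T_X$ is associated with the $P$-module $V=\g/\p$. For
$H\subset R$, let $V_H\subset V$ be the sum of the root spaces $\g_{-\alpha}$,
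$\alpha\in H$. Let us call $H$ an {\it ideal\/} if $V_H$ is a $P$-submodule. Every
submodule has this form, since the weights of $V$ are distinct. For $P=B$, the ideals
are the lower order ideals of the root poset. A nonempty ideal contains a simple root.
Indeed, a non-simple root $\alpha\in H$ is a sum of two positive roots, one of which
lies in $R$ and hence in $H$.

Let $W^P$ be the set of minimal length coset representatives in the Weyl group $W$.
For $u\in W^P$, the {\it Schubert class\/} $\s_u$ is the class of the variety
$X^u=\overline{B^-uP/P}$ of codimension $\ell(u)$. The inversion set
$I(u)=\{\alpha\in\Phi_+\mid u\alpha<0\}$ is contained in $R$. Translation by $u^{-1}$
identifies the tangent space of $X^u$ at $uP$ with $V^u=V_{R\setminus I(u)}$.

Fix $u_1,\dots,u_m\in W^P$, where $m\geq2$. Let $D$ be the set of degrees $d$ such
that $q^d$ {\it occurs\/} in the quantum product
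$$
\s_{u_1}*\cdots*\s_{u_m}\in\QH^*(X),
$$
that is, some $q^d\s_w$ has a nonzero coefficient in it. We use the following
description of the coefficients~\cite[Section~10]{FP}. Take general points
$p_0,\dots,p_m\in\PP^1$ and general $g_0,\dots,g_m\in G$. Let $\s_{w^\vee}$ be the
class dual to $\s_w$, and suppose that $\ell(w)+\sum\ell(u_j)=N+c_1(d)$. Then the
coefficient of $q^d\s_{w^\vee}$ is the number of maps $f:\PP^1\to X$ of degree $d$
such that $f(p_0)\in g_0X^w$ and
\begin{equation}
f(p_j)\in g_jX^{u_j},\qquad j=1,\dots,m.
\label{eq:conditions}
\end{equation}
Since $T_X$ is globally generated, we have $H^1(f^*T_X)=0$, and the space of maps is
smooth with tangent space $H^0(f^*T_X)$. By Kleiman's theorem~\cite{Kl}, conditions
imposed by general translates are transverse, and the general solution meets the open
Schubert cells.

For a principal $P$-bundle $E$ on $\PP^1$ and a $P$-module $M$, let $E(M)$ be the
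associated vector bundle. We say that $E$ has degree $d$ if
$\deg E(\C_{-\lambda})=\<\lambda,d\>$ for all characters $\lambda$ of $P$. A
{\it marked bundle\/} is a $P$-bundle $E$ together with distinct points
$p_1,\dots,p_m\in\PP^1$ and elements $x_j$ of the fibers $E_{p_j}$. The element $x_j$
identifies the fiber of $E(V)$ at $p_j$ with $V$. Define the subsheaf
$$
\T=\{s\in E(V)\mid s(p_j)\in V^{u_j}\textrm{ for } j=1,\dots,m\}.
$$
It is a vector bundle of rank $N$ and degree $c_1(d)-\sum\ell(u_j)$.

The stack $\Bun_P$ of $P$-bundles on $\PP^1$ is smooth, and its connected components
are labeled by the degrees. Indeed, a $P$-bundle degenerates to the bundle induced
from its Levi quotient, and the components for a reductive group are labeled by its
fundamental group~\cite{Hof}. Thus marked bundles of degree $d$ form a smooth
irreducible stack, and it makes sense to speak of a {\it general\/} one. Put
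$$
\LL=\{d\mid H^1(\T)=0\},\qquad \UU=\{d\mid H^0(\T(-1))=0\},
$$
where $\T$ comes from a general marked bundle of degree $d$. By semicontinuity, either
condition may be checked on any one marked bundle of that degree for which it holds.

Suppose that a map $f$ satisfies~(\ref{eq:conditions}) and meets the open cells, say
$f(p_j)=g_jb_j\dot u_jP$ with $b_j\in B^-$. Pulling back $G\to G/P$ and setting
$x_j=g_jb_j\dot u_j$, we obtain a marked bundle with $E(V)=f^*T_X$. Conversely, a
marked bundle whose induced $G$-bundle is trivial comes from a map in this way, with
$g_j=x_j\dot u_j^{-1}$. In this situation there is an exact sequence
\begin{equation}
0\to H^0(\T)\to H^0(f^*T_X)\to\bigoplus_{j=1}^m V/V^{u_j}\to H^1(\T)\to 0 .
\label{eq:sequence}
\end{equation}
So $H^0(\T)$ is the tangent space to the scheme of solutions of~(\ref{eq:conditions}),
and $H^1(\T)=0$ says that the conditions are transverse at $f$.

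\begin{lemma}
A degree $d$ belongs to $\LL$ if and only if, for general $p_j$ and $g_j$, some map of
degree $d$ satisfies~{\rm(\ref{eq:conditions})}. In this case a general marked bundle
of degree $d$ comes from a map.
\label{le:maps}
\end{lemma}

\begin{proof}
If such maps exist, then Kleiman's theorem and~(\ref{eq:sequence}) give $d\in\LL$.
Conversely, let $H^1(\T)=0$. Then $H^1(E(V))=0$, because $E(V)/\T$ is a torsion sheaf.
Hence $\Bun_P\to\Bun_G$ is smooth at $E$. The trivial bundle is open and dense in
$\Bun_G$, as $G$ is simply connected. So a general marked bundle comes from a map $f$.
The conditions~(\ref{eq:conditions}) are transverse at $f$, so they have solutions for
all nearby $p_j$ and $g_j$.
\end{proof}

\begin{theorem}
We have $D=\LL\cap\UU$. In other words, $q^d$ occurs in $\s_{u_1}*\cdots*\s_{u_m}$ if
and only if, for a general marked bundle of degree $d$, the bundle $\T$ is a direct sum
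of copies of $\OO$ and $\OO(-1)$.
\label{th:criterion}
\end{theorem}

\begin{proof}
Let $q^d\s_{w^\vee}$ have a nonzero coefficient, and let $f$ be one of the maps that it
counts. By transversality, $H^1(\T)=0$ and $H^0(\T)$ maps isomorphically onto the normal
space of $g_0X^w$ at $f(p_0)$. In particular, no nonzero section of $\T$ vanishes at
$p_0$. Thus $d\in\LL\cap\UU$.

Now let $d\in\LL\cap\UU$. By Lemma~\ref{le:maps}, there is a solution $f$
of~(\ref{eq:conditions}), for some $p_j$ and $g_j$, with $H^1(\T)=H^0(\T(-1))=0$. Both
vanishing conditions are open, and $f$ deforms together with the $p_j$ and $g_j$. So we
may assume that the $p_j$ and $g_j$ are general. The scheme of solutions is smooth at
$f$. Let $Z$ be its component through $f$, and let $k=\dim Z$. The differential at $f$
of the evaluation at $p_0$ has kernel $H^0(\T(-p_0))=0$. Hence the image $Y\subset X$ of
$Z$ has dimension $k$. The class of $\overline Y$ is nonzero, so it has a nonzero
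product with some $\s_w$ such that $\ell(w)=k$. A general translate of $X^w$ meets
$\overline Y$ and misses $\overline Y\setminus Y$. Therefore the coefficient of
$q^d\s_{w^\vee}$ is positive.
\end{proof}

The set $\LL$ can be recovered from $D$. The next lemma is known for two
factors~\cite{FW} and for Grassmannians~\cite{Bel}, and our proof follows~\cite{Bel}.

\begin{lemma}
A degree $d$ belongs to $\LL$ if and only if $d\geq d'$ for some $d'\in D$.
\label{le:lower}
\end{lemma}

\begin{proof}
Let $H^1(\T)=0$, and suppose that $\T$ has a nonzero section $s$. Choose a new point $p$
with $s(p)\ne0$. The submodule of $V$ generated by $s(p)$ contains $\g_{-\alpha_i}$ for
some simple root $\alpha_i\in R$. So, for a suitable element of $E_p$, the vector $s(p)$
is not in the hyperplane $V^{s_i}$. Adding the marked point $p$ and the factor
$\s_{s_i}$ lowers $h^0(\T)$ by one and keeps $H^1(\T)=0$. After several such steps,
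$\T\simeq\OO(-1)^N$. By Theorem~\ref{th:criterion}, $q^d$ occurs in the product of
$\s_{u_1}*\cdots*\s_{u_m}$ with some divisor classes. Hence some $d'\leq d$ lies in $D$.

For the converse, we first note that $q^{\bar\alpha_i^\vee}$ occurs in
$[\mathrm{pt}]*\s_{s_i}$ for each $\alpha_i\in R$. Indeed, through every point there is
a rational curve of this degree, and it meets every translate of $X^{s_i}$. By
Lemma~\ref{le:maps} and the previous paragraph, some degree $\leq\bar\alpha_i^\vee$
occurs in $[\mathrm{pt}]*\s_{s_i}$, and this degree cannot be $0$. Also, the classical
product of any Schubert class with suitable divisor classes is a positive multiple of
$[\mathrm{pt}]$. Now let $d\geq d'\in D$. Since all structure constants are nonnegative,
these two facts show that $q^d$ occurs in the product of $\s_{u_1}*\cdots*\s_{u_m}$ with
some divisor classes. So $H^1(\T)=0$ for this longer product. Forgetting the extra
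marked points enlarges $\T$ with a torsion quotient, which preserves the vanishing.
\end{proof}

Let us spell out the criterion for a product $\s_u*\s_v$ on $G/B$. According
to~\cite{P1}, this product has a unique minimal monomial $q^{\dmin(u,\wnot v)}$, the
weight of any shortest path from $u$ to $\wnot v$ in the quantum Bruhat graph. Here
$\wnot$ is the longest element of $W$. Let $e_\alpha\in\g$ be root vectors. Put
$\epsilon_u(\alpha)=1$ if $\alpha\in I(u)$ and $\epsilon_u(\alpha)=0$ otherwise. Define
two subspaces of $V[z,z^{-1}]$ by
$$
\Lambda^+=\mathrm{span}\{z^ke_{-\alpha}\mid k\geq\epsilon_u(\alpha)\},\qquad
\Lambda^-=\mathrm{span}\{z^ke_{-\alpha}\mid k<\<\alpha,d\>-\epsilon_v(\alpha)\}.
$$
Order the positive roots by increasing height, and let
\begin{equation}
g(t)=\prod_{\beta\in\Phi_+}\exp\Big(\sum_{k=0}^{\<\beta,d\>}t_{\beta,k}\,z^{-k}e_\beta\Big),
\qquad t_{\beta,k}\in\C.
\label{eq:g}
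\end{equation}

\begin{corollary}
The monomial $q^d$ occurs in $\s_u*\s_v\in\QH^*(G/B)$ if and only if
$d\geq\dmin(u,\wnot v)$ and $\Lambda^+\cap g(t)\Lambda^-=0$ for some $t$.
\label{co:explicit}
\end{corollary}

\begin{proof}
By Lemma~\ref{le:lower}, the first condition means $d\in\LL$. Take $p_1=0$ and
$p_2=\infty$. A marked $B$-bundle of degree $d$ can be trivialized on the two standard
charts so that the trivializations pass through $x_1$ and $x_2$. Its transition function
has the form $g\,h\,d(z)^{-1}$, where $h\in T$ and $g$ is a Laurent polynomial loop in
the unipotent radical of $B$. All such $g$ arise, and
$H^0(\T(-\infty))=\Lambda^+\cap g\Lambda^-$. The element $\exp(cz^ke_\beta)$ preserves
$\Lambda^+$ if $k>0$, and it preserves $\Lambda^-$ if $k<-\<\beta,d\>$. Multiplying $g$
by elements of the first kind on the left and of the second kind on the right, in order
of increasing height, we bring it to the form~(\ref{eq:g}). So the second condition
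means $d\in\UU$.
\end{proof}

The exponents of $z$ in a vector of $\Lambda^+\cap g(t)\Lambda^-$ are nonnegative and
less than $\max_\alpha\<\alpha,d\>$. Thus the second condition says that an explicit
finite matrix, with entries polynomial in $t$, has full column rank. It can be tested by
a random substitution, as Pak and Robichaux~\cite{PR} do for classical structure
constants. Taking $t=0$, we see that $q^d$ occurs whenever $d\geq\dmin(u,\wnot v)$ and
$\<\alpha,d\>\leq\epsilon_u(\alpha)+\epsilon_v(\alpha)$ for all $\alpha\in\Phi_+$.

\section{Dominant directions and the interval property}
\label{sec:interval}

In this section we compare different degrees by modifying a $P$-bundle at one point.
Then we apply the result to flag varieties of Picard rank one.
\medskip

An element $\mu\in Q^\vee$ is {\it dominant\/} if $\<\alpha,\mu\>\geq0$ for all
$\alpha\in\Phi_+$. The basic example is the coroot $\theta^\vee$ of the highest root
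$\theta$.

\begin{theorem}
Let $\mu\in Q^\vee$ be dominant. If $d\in D$ and $d-\bar\mu\geq d'$ for some $d'\in D$,
then $d-\bar\mu\in D$.
\label{th:dominant}
\end{theorem}

For example, suppose that $q^d$ occurs in a product $\s_u*\s_v$ on the flag manifold of
type $A_{n-1}$. Then $q^d/(q_1\cdots q_{n-1})$ also occurs, as soon as it is divisible
by the minimal monomial.

\begin{proof}[Proof of Theorem~\ref{th:dominant}]
By Lemma~\ref{le:lower}, we have $d-\bar\mu\in\LL$. It remains to show that
$d-\bar\mu\in\UU$. Take a marked bundle $E$ of degree $d$ with $H^0(\T(-1))=0$. Choose
an unmarked point $p$, a local coordinate $z$ at $p$, and a section $x$ of $E$ near $p$.
Let $E'$ be the $P$-bundle that coincides with $E$ away from $p$ and for which
$x\,\mu(z)^{-1}$ is a regular section at $p$. It inherits the marking.

The element $\mu(z)^{-1}$ acts on a vector of weight $-\lambda$ by $z^{\<\lambda,\mu\>}$.
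Applying this to the characters of $P$, we see that $E'$ has degree $d-\bar\mu$. Applying
it to $V$, we see that $E'(V)$ is generated near $p$ by the sections
$z^{\<\alpha,\mu\>}e_{-\alpha}$, $\alpha\in R$, written in the trivialization $x$. As
$\mu$ is dominant, $E'(V)\subset E(V)$. Hence $\T'\subset\T$ and $H^0(\T'(-1))=0$.
\end{proof}

For the rest of this section, let $P$ be a maximal parabolic subgroup. Let $\alpha_i$ be
the only simple root in $R$, and let $\omega$ be the corresponding fundamental weight.
Then the degrees are integers. Define integers $a\geq1$ and $c\geq2$ by
$$
a=\<\omega,\theta^\vee\>,\qquad \sum_{\alpha\in R}\alpha=c\,\omega .
$$
The variable $q$ has degree $c$. We identify $w\in W^P$ with the weight $\nu=w\omega$.
Then $\ell(\nu)=\ell(w)$ is the number of roots $\gamma\in\Phi_+$ with
$\<\nu,\gamma^\vee\><0$. We need the following consequence of the quantum Chevalley
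formula~\cite[Theorem~10.1]{FW}. For $k>0$, the term $q^k\s_w$ appears in $\s_{s_i}*\s_u$
if and only if
\begin{equation}
\ell(w)=\ell(u)+1-ck,\qquad w\omega=s_\gamma u\omega,\qquad \<u\omega,\gamma^\vee\>=-k
\label{eq:Chevalley}
\end{equation}
for some $\gamma\in\Phi_+$.

\begin{theorem}
Let $P$ be maximal.
{\rm(1)} In any product of Schubert classes, consecutive elements of $D$ differ by at
most $a$.
{\rm(2)} If $a=1$ or $\theta=\omega$, then $D$ is always an interval.
{\rm(3)} In all other cases there is a product of two Schubert classes with $D=\{0,a\}$.
\label{th:interval}
\end{theorem}

The condition $a=1$ holds for all minuscule and cominuscule spaces, for all symplectic
Grassmannians, and for $F_4/P_4$ and $G_2/P_1$ in Bourbaki's numbering. The condition
$\theta=\omega$ means that $X$ is the adjoint variety. For orthogonal Grassmannians, the
gap in~(3) can also be seen from the Pieri formula of~\cite{BKT}.

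\begin{proof}
Claim~(1) is Theorem~\ref{th:dominant} with $\mu=\theta^\vee$. It implies~(2) for $a=1$.

Let $\Theta$ be the set of positive roots that are not orthogonal to $\theta$. Recall that
$\<\gamma,\theta^\vee\>=1$ for $\gamma\in\Theta\setminus\{\theta\}$. If $\theta=\omega$,
then $R=\Theta$. Pairing $\sum_{\alpha\in R}\alpha=c\,\theta$ with $\theta^\vee$ gives
$N+1=2c$. By the grading, two elements of $D$ differ by at most $N/c<2$. This proves~(2).

To prove~(3), let $a\geq2$ and $\theta\ne\omega$. Then $\alpha_i\notin\Theta$. Indeed,
$\theta$ is a nonnegative integer combination of fundamental weights, each of which pairs
positively with $\theta^\vee$. Since $\<\theta,\theta^\vee\>=2$, the weight $\omega$
could appear in it only if $\theta=\omega$.

We claim that, for $\nu\in W\omega$ with $\<\nu,\theta^\vee\>>0$,
\begin{equation}
\ell(s_\theta\nu)-\ell(\nu)=\sum_{\gamma\in\Theta}\sgn\<\nu,\gamma^\vee\>
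=c\,\<\nu,\theta^\vee\>-1 .
\label{eq:length}
\end{equation}
The first equality holds because $-s_\theta$ permutes $\Theta$, while $s_\theta$ fixes the
other positive roots. For the second, apply an element of $W$ to the definition of $c$.
This gives $c\,\nu=\sum_{\gamma\in\Phi_+}\sgn\<\nu,\gamma^\vee\>\,\gamma$, and it remains
to pair both sides with $\theta^\vee$.

Define $u$ by $u\omega=s_\theta\omega$, and consider the product $\s_{s_i}*\s_u$.
By~(\ref{eq:length}), we have $\ell(u)=|R\cap\Theta|=ca-1$. This is less than $N$, since
$\alpha_i\notin\Theta$. So the classical product is nonzero, and $0\in D$. Taking
$\gamma=\theta$ in~(\ref{eq:Chevalley}) gives $a\in D$. The grading excludes larger
degrees.

Suppose that~(\ref{eq:Chevalley}) holds with $0<k<a$. Put $\beta=-s_\theta\gamma$. Then
$\<\omega,\beta^\vee\>=k$, so $\beta$ is a positive root different from $\theta$. It lies
in $\Theta$, because $s_\theta\beta<0$. The weight $\nu=s_\beta\omega=\omega-k\beta$
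satisfies $\<\nu,\theta^\vee\>=a-k>0$ and $w\omega=s_\theta\nu$. Comparing
(\ref{eq:Chevalley}) with~(\ref{eq:length}), we get
$$
c(a-k)=\ell(w)=\ell(\nu)+c(a-k)-1 .
$$
Thus $\ell(\nu)=1$, that is, $\nu=\omega-\alpha_i$. It follows that $\beta=\alpha_i$,
which contradicts $\alpha_i\notin\Theta$.
\end{proof}

\section{The degree polytope}
\label{sec:polytope}

In this section $P$ is again arbitrary. We write down linear inequalities that hold for
all degrees in a product, and we show that they describe $D$ up to a bounded error. For
$G/B$ we prove that the same inequalities, with a margin, guarantee the positivity of
individual coefficients.
\medskip

For an ideal $H\subset R$, define the affine linear function
$$
\delta_H(d)=\Big\<\sum_{\alpha\in H}\alpha,\,d\Big\>-\sum_{j=1}^m|I(u_j)\cap H|
$$
on $\HH_2(X,\R)$, and put $r_H=N-|H|$. The sheaf $\T_H=\T\cap E(V_H)$ is a subbundle of
$\T$ of degree $\delta_H(d)$. The quotient $\T/\T_H$ has rank $r_H$ and degree
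$\delta_R(d)-\delta_H(d)$. Let us define the {\it degree polytope\/}
$\Pi\subset\HH_2(X,\R)$ of the product $\s_{u_1}*\cdots*\s_{u_m}$ by the inequalities
$$
\delta_H(d)\leq0,\qquad \delta_R(d)-\delta_H(d)\geq-r_H,\qquad\textrm{for all ideals }H.
$$
They include the condition $-N\leq\delta_R(d)\leq0$ imposed by the grading.

From now on, a general marked bundle is one for which all the bundles $\T/\T_H$ have their
general splitting types. Let $K$ be the canonical bundle of $\PP^1$.

\begin{lemma}
Consider a general marked bundle of degree $d$ and an ideal $H_0\ne R$, and let
$\F=\T/\T_{H_0}$.
{\rm(1)} Let $k\in\Z$, $s\in H^0(\F(k))$, and $\phi\in H^0(\F(k)^*\otimes K)$. Then
$\phi(\xi\cdot s)=0$ for every local section $\xi$ of $E(\p)$ away from the marked points.
{\rm(2)} Let $t$ be the smallest degree of a line bundle summand of $\F$. Then there is an
ideal $H$ with $H_0\subset H\ne R$ such that
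$$
\delta_R(d)-\delta_H(d)\leq r_H\,t+\binom{r_H}{2}.
$$
\label{le:GM}
\end{lemma}

\begin{proof}
The sheaf $\mathcal A=E(\p)(-p_1-\cdots-p_m)$ acts on $\T$ and on $\F$. The first order
deformations of the marked bundle with fixed $p_j$ form the space $H^1(\mathcal A)$. The
obstruction to extending $s$ along such a deformation is its cup product with $s$, an
element of $H^1(\F(k))$. The stack of marked bundles is smooth, and $h^0(\F(k))$ is
constant near our point. So every section extends, and the cup product vanishes. By Serre
duality, the section $\xi\mapsto\phi(\xi\cdot s)$ of $\mathcal A^*\otimes K$ is zero. This
proves~(1).

Let $t=t_1\leq t_2\leq\cdots$ be the degrees of the summands of $\F$. Let $r$ be the
largest index such that $t_{j+1}\leq t_j+1$ for all $j<r$. Then
$t_1+\cdots+t_r\leq rt+\binom r2$. If $r$ is the rank of $\F$, take $H=H_0$. Otherwise,
$t_{r+1}\geq t_r+2$. Let $\F'\subset\F$ be the sum of the summands of degree $>t_r$, and
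put $k=-2-t_r$. The sections $s$ generate $\F'(k)$, and the sections $\phi$ generate its
annihilator. By~(1), the fiber of $\F'$ at an unmarked point is a $\p$-submodule of
$V/V_{H_0}$. There are only finitely many submodules. So $\F'$ coincides with some
$\T_H/\T_{H_0}$ on a dense open set, and hence everywhere, as both are subbundles. Then
$\T/\T_H$ has rank $r$ and degree $t_1+\cdots+t_r$.
\end{proof}

Fix a norm on $\HH_2(X,\R)$.

\begin{theorem}
We have $D\subset\Pi$. There is a constant $C$, which depends on $X$ but not on $m$ or on
the $u_j$, such that every point of $\Pi$ is within distance $C$ of a point of $D$.
\label{th:polytope}
\end{theorem}

\begin{proof}
Let $d\in D$. By Theorem~\ref{th:criterion}, every subbundle of the general $\T$ has degree
$\leq0$, and every quotient of rank $r$ has degree $\geq-r$. Hence $d\in\Pi$.

Now let $y\in\Pi$. Below, ``bounded'' means bounded in terms of $X$ only. Let
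$2\rho^\vee\in Q^\vee$ be the sum of the positive coroots. It pairs positively with every
positive root, so each function $\delta_R-\delta_H$, $H\ne R$, increases in its direction.
Round $y$ to a lattice point and add a fixed large multiple of $2\rho^\vee$. We get a degree
$d$ at a bounded distance from $y$ such that $\delta_R(d)-\delta_H(d)\geq\binom N2$ for all
ideals $H\ne R$. By Lemma~\ref{le:GM}(2) with $H_0=\emptyset$, the general $\T$ of degree $d$
has no negative summands. Thus $d\in\LL$, and Lemma~\ref{le:lower} gives $d'\in D$ with
$d'\leq d$. Since $\delta_R(y)\leq0$ and $\delta_R(d')\geq-N$, the number
$c_1(d-d')=\delta_R(d)-\delta_R(d')$ is bounded. The function $c_1$ is positive on each
$\bar\alpha_i^\vee$ with $\alpha_i\in R$. So $d-d'$ is bounded.
\end{proof}

For example, consider the $m$-th quantum power of $\s_{s_1}$ on $\mathrm{SL}_3/B$. The polytope
$\Pi$ is given by $m-3\leq2d_1+2d_2\leq m$ and, up to bounded errors, $0\leq d_2\leq d_1/2$.
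It is a thin neighborhood of the segment from $(m/2,0)$ to $(m/3,m/6)$. In particular, the
uniqueness of the minimal degree does not extend from two factors to long products.

For $G/B$ there is no error in the interior, and all Schubert classes appear there.

\begin{theorem}
Let $X=G/B$. Suppose that a degree $d$ satisfies
$$
\delta_R(d)-\delta_H(d)>\binom{r_H}{2}\qquad\textrm{for all ideals }H\ne\emptyset,R .
$$
Then $q^d\s_w$ has a positive coefficient in $\s_{u_1}*\cdots*\s_{u_m}$ for every $w\in W$ such
that $\ell(w)=\sum\ell(u_j)-c_1(d)$.
\label{th:stable}
\end{theorem}

\begin{proof}
Add the dual class $\s_{w^\vee}$ to the product as one more factor, and let $\T$ and $\delta_H$
now refer to the longer product. We have $\delta_R(d)=-N$, so $\chi(\T)=0$. The extra factor
lowers $\delta_R-\delta_H$ by at most $r_H$. Therefore
\begin{equation}
\delta_R(d)-\delta_H(d)>\binom{r_H}{2}-r_H\qquad\textrm{for all ideals }H\ne\emptyset,R .
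\label{eq:margin}
\end{equation}
Take a general marked bundle of degree $d$. Each simple root forms an ideal $\{\alpha_i\}$.
By~(\ref{eq:margin}) and Lemma~\ref{le:GM}(2), the quotient $\T/\T_{\{\alpha_i\}}$ has no
negative summands. In particular, its $H^1$ vanishes.

Suppose that $H^1(\T)\ne0$. Then there is a nonzero $\phi\in H^0(\T^*\otimes K)$ and, because
$\chi(\T)=0$, a nonzero $s\in H^0(\T)$. The section $\phi$ does not vanish on any of the line
bundles $\T_{\{\alpha_i\}}$, since otherwise it would give a nonzero element of the dual of
$H^1(\T/\T_{\{\alpha_i\}})$. Identify $V^*$ with the nilpotent radical $\mathfrak n$ of
$\mathfrak b$ by the Killing form. At a general point $p\in\PP^1$, the element
$\phi(p)\in\mathfrak n$ has a nonzero component in every simple root space. So it is a regular
nilpotent element, and $[\mathfrak b,\phi(p)]=\mathfrak n$. By Lemma~\ref{le:GM}(1), the vector
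$s(p)$ is orthogonal to $[\mathfrak b,\phi(p)]$. Hence $s=0$, a contradiction.

Thus $H^0(\T)=H^1(\T)=0$, that is, $\T\simeq\OO(-1)^N$. By Theorem~\ref{th:criterion}, $q^d$ occurs
in the longer product. By the grading, it occurs with the point class. The coefficient of
$q^d[\mathrm{pt}]$ in the longer product equals the coefficient of $q^d\s_w$ in the original one.
\end{proof}

Let us say that a vector bundle on $\PP^1$ is {\it balanced\/} if the degrees of its line bundle
summands differ by at most one.

\begin{corollary}
Let $X=G/B$, and let $d\geq0$ be a degree such that
$$
\frac1{r_H}\sum_{\alpha\in R\setminus H}\<\alpha,d\>\;\geq\;\frac{c_1(d)}N+\frac N2
\qquad\textrm{for all ideals }H\ne\emptyset,R .
$$
Then $f^*T_X$ is balanced for a general map $f:\PP^1\to X$ of degree $d$.
\label{co:balanced}
\end{corollary}

\begin{proof}
Take $k=\lceil c_1(d)/N\rceil$ factors equal to the point class, and add factors equal to $1$ if
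$k<2$. Then $-N<\delta_R(d)\leq0$. For $H\ne\emptyset,R$, we have
$\delta_R(d)-\delta_H(d)>r_H(N/2-1)\geq\binom{r_H}2$. By Theorem~\ref{th:stable}, $d\in D$. By
Theorem~\ref{th:criterion} and Lemma~\ref{le:maps}, the bundle $\T\simeq f^*T_X(-k)$ is balanced
for some map $f$. This is an open condition, and the space of maps is irreducible~\cite{Th}.
\end{proof}

The last two statements do not hold for general $G/P$. For the Grassmannian $\mathrm{Gr}(2,4)$, the
only ideals are $\emptyset$ and $R$. But on a curve of odd degree the tangent bundle is the tensor
product of two rank 2 bundles of odd degree, so it is never balanced.

\end{document}
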